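\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title{Slicing the Takagi graph without weak tangents}
\author{Claude}
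\date{Autonomous unpublished manuscript}

\begin{abstract}
  Anttila, B\'ar\'any, and K\"aenm\"aki proved that the largest Hausdorff dimension of a slice of the graph of the Takagi function equals the Assouad dimension of the graph minus one, and that it is less than one. We give a short proof from the definitions, based on iterating finitely many dyadic covers. It produces a slice of positive Hausdorff measure in the critical dimension. The same covers prove their second main theorem, on the pointwise dimensions of projections of the lifted length measure.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\frac12<\lambda<1$ and write $\lambda=2^{-\alpha}$, so that $0<\alpha<1$. The \emph{Takagi function} with this parameter is
\begin{equation}\label{eq:takagi}
  T(x)=\sum_{k=0}^\infty\lambda^k\dist(2^kx,\Z),\qquad x\in[0,1].
\end{equation}
We denote its graph by $G$ and call the intersection of $G$ with a line a \emph{slice}. Background on the function can be found in the survey of Allaart and Kawamura \cite{AK}.

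B\'ar\'any, Hochman, and Rapaport \cite{BHR} showed that $\dimh(G)=2-\alpha$. By Marstrand's slicing theorem \cite{Marstrand}, almost every slice in a given direction therefore has Hausdorff dimension at most $1-\alpha$. For self-affine sets such as $G$, the quantity that governs the largest slices is the Assouad dimension. This connection goes back to Mackay \cite{Mackay} for carpets, and it was developed by B\'ar\'any, K\"aenm\"aki, and Rossi \cite{BKR} and by B\'ar\'any, K\"aenm\"aki, and Yu \cite{BKY}. For the Takagi function, it takes the following form.

\begin{theorem}[Anttila, B\'ar\'any, and K\"aenm\"aki {\cite[Theorem 1.1]{ABK}}]\label{thm:main1}
  As $L$ ranges over all lines meeting $G$,
  \begin{equation*}
    \max_L\dimh(G\cap L)=\dima(G)-1<1.
  \end{equation*}
  In particular, the maximum is attained.
\end{theorem}

The same authors characterized when Marstrand's bound holds for every slice. Let $\nu$ be the image of the Lebesgue measure $\LL^1$ on $[0,1]$ under $x\mapsto(x,T(x))$, and let $\proj_t(x,y)=tx+y$.

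\begin{theorem}[{\cite[Theorem 1.2]{ABK}}]\label{thm:main2}
  The following conditions are equivalent:
  \begin{enumerate}
    \item $\max_L\dimh(G\cap L)=1-\alpha$,
    \item $\ldimloc((\proj_t)_*\nu,\proj_t(z))\ge1$ for all $z\in G$ and $t\in\R$,
    \item $\udimloc((\proj_t)_*\nu,\proj_t(z))\ge1$ for all $z\in G$ and $t\in\R$.
  \end{enumerate}
\end{theorem}

In \cite{ABK}, the equality in Theorem \ref{thm:main1} comes from a theorem on dominated self-affine sets. Its proof decomposes weak tangents, follows their Furstenberg directions, and applies Frostman's lemma and Marstrand's slicing theorem. It also relies on the theorem that some weak tangent has Hausdorff dimension equal to the Assouad dimension of the set \cite{Furstenberg,KOR}. Theorem \ref{thm:main2} is deduced there from a dimension conservation formula, which requires a long analysis of the graph near its highest points. Anttila and Rutar \cite{AR} later proved a much more general slicing theorem for self-affine sets, again by way of weak tangents.

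Two parts of Theorem \ref{thm:main1} have also been approached by counting. Chrontsios-Garitsis \cite{CG} proved that the Assouad dimension is less than two for a class of Weierstrass-type graphs containing $G$. Yu, Selmi, Liu, and Liang \cite{YSLL} showed that if a function oscillates enough on every interval, then the Assouad dimension of its graph is at least one plus the upper Minkowski dimension of any level set; see also the earlier work of H.~Yu \cite{Yu}. Neither result gives a slice of dimension $\dima(G)-1$.

The purpose of this note is to prove both theorems directly from the definitions. The main step is the existence of an extremal slice. Suppose that all slices have zero $s$-dimensional Hausdorff measure. By compactness, finitely many dyadic covers then suffice for all thin strips of bounded slope. After rescaling, the part of $G$ in a small square lies in such a strip, so the covers can be iterated, and this gives $\dima(G)<1+s$. For $s=\dima(G)-1$ this is absurd, and hence some slice has positive $s$-dimensional measure.

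The idea of iterating a finite cover is borrowed from the work of McLaughlin \cite{McLaughlin} and Falconer \cite{Falconer} on quasi-self-similar sets. Here it is applied to a compact family of slices at once and used to cover the graph. The remaining steps adapt known arguments: Lemma \ref{lem:columns} counts columns in the spirit of \cite{YSLL}, and Lemma \ref{lem:gap} is a shortened form of the argument for \cite[Theorem 5.2]{ABK}. We also obtain two refinements not stated in \cite{ABK}. The first is the positivity of the measure of an extremal slice, whose analogue for weak tangents is due to K\"aenm\"aki and Rutar \cite{KR}. The second is a formula for the least pointwise dimension in Theorem \ref{thm:main2}, of the kind found for carpets by Fraser and Jordan \cite{FJ}; see also \cite{AR}. The general self-affine theorem and the dimension conservation formula of \cite{ABK} are neither used nor reproved, and none of the results quoted above enters our proofs.

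Section \ref{sec:prelim} fixes the notation and records the scaling property of $T$. The covering argument is in Section \ref{sec:covers}. Theorem \ref{thm:main1} is proved in Section \ref{sec:main1} and Theorem \ref{thm:main2} in Section \ref{sec:main2}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Dyadic intervals and dimensions}
For $n\ge0$, let $\DD_n$ be the collection of the intervals $[j2^{-n},(j+1)2^{-n}]$ with $j\in\{0,\ldots,2^n-1\}$, and let $\DD=\bigcup_n\DD_n$. For $I\in\DD$, we write $|I|$ for its length and $\psi_I\colon[0,1]\to I$ for the increasing affine bijection. A \emph{dyadic square} is a set $Q=I\times[y,y+|I|]$, where $I\in\DD$ and $y\in|I|\Z$. Its side length is denoted by $|Q|$.

Let $X\subset[0,1]\times\R$ be bounded, and let $N_m(X,Q)$ be the number of dyadic squares of side $2^{-m}|Q|$ which are contained in $Q$ and meet $X$. The \emph{Assouad dimension} $\dima(X)$ is the infimum of those $s>0$ for which there is $C>0$ such that
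\begin{equation*}
  N_m(X,Q)\le C2^{ms}
\end{equation*}
for all $m\ge1$ and all dyadic squares $Q$. This is the usual definition with balls replaced by dyadic squares. It suffices to check the inequality for squares smaller than some fixed size, since every larger square is a union of boundedly many of these. For $X\subset[0,1]$ we use dyadic intervals in place of squares. The Assouad dimension is bi-Lipschitz invariant and is at least the Hausdorff dimension $\dimh(X)$; see \cite{Fraser}. For $X\subset[0,1]$, $s>0$, and any single $m\ge1$, we have
\begin{equation}\label{eq:one-step}
  N_m(X,I)\le2^{ms}\text{ for all short enough }I\in\DD\quad\Longrightarrow\quad\dima(X)\le s.
\end{equation}
Indeed, induction on $k$ gives $N_{km}(X,I)\le2^{kms}$ for such $I$, and $N_j(X,I)$ is non-decreasing in $j$.

The $s$-dimensional Hausdorff measure is denoted by $\HH^s$. The \emph{lower} and \emph{upper pointwise dimensions} $\ldimloc(\mu,y)$ and $\udimloc(\mu,y)$ of a measure $\mu$ are the lower and upper limits of $\log\mu(B(y,r))/\log r$ as $r\downarrow0$, where $B(y,r)$ is the closed ball. By monotonicity, both can be computed along any sequence $r=c\lambda^n$ with $c>0$.

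\subsection{Slices as zero sets}
Let $\FF$ be the family of all functions
\begin{equation*}
  f(x)=T(x)-ax-b,\qquad a,b\in\R,
\end{equation*}
on $[0,1]$, and let $\FF_\Theta$ consist of those with $|a|\le\Theta$. The slice of $G$ by the line $y=ax+b$ is a similar copy of the zero set $Z(f)=f^{-1}(0)$. Vertical slices contain at most one point, so it is enough to study the sets $Z(f)$. For $f\in\FF$ and $I\in\DD_n$, we define
\begin{equation*}
  f_I=\lambda^{-n}f\circ\psi_I.
\end{equation*}
Write $K=\sum_{j\ge1}(2\lambda)^{-j}=(2\lambda-1)^{-1}$. The next lemma expresses the well-known self-affinity of $G$.

\begin{lemma}\label{lem:scaling}
  If $f\in\FF_\Theta$ and $I\in\DD_n$, then $f_I\in\FF_{\Theta+K}$ and $\max_I|f|\ge\lambda^n/4$.
\end{lemma}

\begin{proof}
  For $k<n$, the $k$th term of \eqref{eq:takagi} is affine on $I$ with slope $\pm(2\lambda)^k$. By periodicity, the terms with $k\ge n$, evaluated at $\psi_I(x)$, add up to $\lambda^nT(x)$. Hence $f_I-T$ is affine, and its slope has absolute value at most
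  \begin{equation*}
    (2\lambda)^{-n}\Bigl(\Theta+\sum_{k=0}^{n-1}(2\lambda)^k\Bigr)\le\Theta+K.
  \end{equation*}
  Since $T(0)=T(1)=0$ and $T(\frac12)=\frac12$, it follows that $2f_I(\frac12)-f_I(0)-f_I(1)=1$, and so $\max|f_I|\ge\frac14$.
\end{proof}

Applying the lemma to $T-\min_IT$ shows that $T(I)$ is an interval of length at least $\lambda^n/4$ for every $I\in\DD_n$. Thus $G$ meets at least $2^n(2\lambda)^n/4=2^{n(2-\alpha)}/4$ dyadic squares of side $2^{-n}$, and therefore
\begin{equation}\label{eq:box}
  \dima(G)\ge2-\alpha>1.
\end{equation}

\section{Uniform covers and slices}\label{sec:covers}

This section is devoted to the following proposition. The strict inequality in its conclusion is what will produce an extremal slice.

\begin{proposition}\label{prop:upper}
  If $s>0$ and $\HH^s(Z(f))=0$ for all $f\in\FF_K$, then $\dima(G)<1+s$.
\end{proposition}

We first use compactness to make the hypothesis uniform.

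\begin{lemma}\label{lem:cover}
  Let $s>0$ and $\Theta\ge0$, and suppose that $\HH^s(Z(f))=0$ for all $f\in\FF_\Theta$. Then there are $0<u<s$ and $\eps>0$ such that, for every $f\in\FF_\Theta$, the set $\{|f|\le\eps\}$ is covered by a finite, possibly empty, collection $\CC(f)\subset\DD$ satisfying
  \begin{equation*}
    \sum_{J\in\CC(f)}|J|^u<1\qquad\text{and}\qquad\eps\le|J|\le\tfrac12\text{ for all }J\in\CC(f).
  \end{equation*}
\end{lemma}

\begin{proof}
  We will take $\eps\le1$, so the empty collection works unless $f$ belongs to $\FF'=\{g\in\FF_\Theta\colon\min|g|\le1\}$. This family corresponds to a closed and bounded set of parameters $(a,b)$, and hence it is compact in the supremum norm.

  Let $g\in\FF'$. As $Z(g)$ is compact and $\HH^s$-null, it is covered by finitely many open intervals $U_i$ with $\sum_i|U_i|^s<\frac13$. Cover each $U_i\cap[0,1]$ by at most three dyadic intervals of length at most $|U_i|$. The resulting collection $\CC_g$ satisfies $\sum_{J\in\CC_g}|J|^s<1$, and in particular its members have length at most $\frac12$. Choose $\eps_g>0$ such that $|g|>2\eps_g$ on the compact set $[0,1]\setminus\bigcup_iU_i$. Then $\CC_g$ covers $\{|f|\le\eps_g\}$ whenever $\|f-g\|_\infty<\eps_g$.

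  Finitely many of the balls $\{f\colon\|f-g\|_\infty<\eps_g\}$ cover $\FF'$. For their centers $g$, the inequalities $\sum_{J\in\CC_g}|J|^u<1$ still hold when $u<s$ is close enough to $s$. It remains to take $\eps\le1$ smaller than these finitely many numbers $\eps_g$ and than all the lengths occurring in these collections $\CC_g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
  Take $u$ and $\eps$ from Lemma \ref{lem:cover} with $\Theta=K$. Call a dyadic square of side $2^{-n}$ \emph{small} if $(2\lambda)^{-n}\le\eps$. Since $2\lambda>1$, this holds for all large $n$, and dyadic subsquares of small squares are small.

  Let $Q=I\times[y,y+2^{-n}]$ be small, and let $f=T-y$. Then $f_I\in\FF_K$ by Lemma \ref{lem:scaling}. If the point of $G$ above $\psi_I(x)$ lies in $Q$, then $|f_I(x)|\le\lambda^{-n}2^{-n}\le\eps$. Hence $G\cap Q$ is covered by the columns $\psi_I(J)\times[y,y+2^{-n}]$, where $J\in\CC(f_I)$. Cutting each column into $|J|^{-1}$ squares of side $|J||Q|$, we obtain a cover of $G\cap Q$ by dyadic squares $Q'\subset Q$ such that
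  \begin{equation}\label{eq:replace}
    \eps|Q|\le|Q'|\le\tfrac12|Q|\qquad\text{and}\qquad
    \sum_{Q'}|Q'|^{1+u}=|Q|^{1+u}\sum_{J\in\CC(f_I)}|J|^u\le|Q|^{1+u}.
  \end{equation}

  Now fix $m\ge1$ and put $r=2^{-m}|Q|$. Starting from $Q$, repeatedly replace every square of side greater than $r$ by the squares just constructed for it. By \eqref{eq:replace}, after at most $m$ rounds we reach a cover of $G\cap Q$ by dyadic squares with sides in $[\eps r,r]$, and the $(1+u)$th powers of their sides add up to at most $|Q|^{1+u}$. This cover has at most $(2^m/\eps)^{1+u}$ members, and each of them meets at most nine dyadic squares of side $r$. Thus
  \begin{equation*}
    N_m(G,Q)\le9\eps^{-1-u}2^{m(1+u)}
  \end{equation*}
  for all $m\ge1$ and all small $Q$, which gives $\dima(G)\le1+u<1+s$.
\end{proof}

\section{Assouad dimension and the largest slice}\label{sec:main1}

We prove Theorem \ref{thm:main1} in the following slightly stronger form.

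\begin{theorem}\label{thm:slices}
  Let $s=\dima(G)-1$. Then $0<s<1$, every slice of $G$ has Assouad dimension at most $s$, and $\HH^s(G\cap L)>0$ for some line $L$ with slope in $[-K,K]$.
\end{theorem}

Besides Proposition \ref{prop:upper}, we need two upper bounds for the slices. The first holds because, at small scales, every zero of $f$ gives a full column of squares meeting the graph of $f$.

\begin{lemma}\label{lem:columns}
  If $f\in\FF$, then $\dima(Z(f))\le\dima(G)-1$.
\end{lemma}

\begin{proof}
  Let $s>\dima(G)-1$. The graph $G_f$ of $f$ is the image of $G$ under an invertible affine map, so $\dima(G_f)<1+s$. We can therefore fix $m\ge1$ such that $N_m(G_f,Q)\le\frac122^{m(1+s)}$ for all dyadic squares $Q$.

  Let $I\in\DD_n$, where $n$ is so large that $\lambda^{n+m}/4\ge2^{-n}$, and write $Q^+=I\times[0,2^{-n}]$ and $Q^-=I\times[-2^{-n},0]$. Suppose that $J\in\DD_{n+m}$ is contained in $I$ and meets $Z(f)$. By Lemma \ref{lem:scaling} and the intermediate value theorem, $f(J)$ contains $[0,2^{-n}]$ or $[-2^{-n},0]$. Hence, in one of $Q^+$ and $Q^-$, the graph $G_f$ meets all the $2^m$ squares of the column determined by $J$. Consequently,
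  \begin{equation*}
    2^mN_m(Z(f),I)\le N_m(G_f,Q^+)+N_m(G_f,Q^-)\le2^{m(1+s)},
  \end{equation*}
  and \eqref{eq:one-step} gives $\dima(Z(f))\le s$.
\end{proof}

The second holds because a line meeting the graph near both of its endpoints passes below its middle part.

\begin{lemma}\label{lem:gap}
  If $f\in\FF$, then $\dima(Z(f))<1$.
\end{lemma}

\begin{proof}
  The first two terms of \eqref{eq:takagi} give $T(x)\ge x+\lambda(1-2x)\ge\frac12$ on $[\frac14,\frac12]$. By continuity, there is $k\ge2$ such that $T<\frac12$ on $[0,2^{-k}]$ and on $[1-2^{-k},1]$. An affine function which agrees with $T$ somewhere in each of these two intervals is less than $\frac12$ on $[\frac14,\frac12]$, and so it differs from $T$ there. Hence every member of $\FF$ is free of zeros on some interval of $\DD_k$. Applying this to $f_I$, we get $N_k(Z(f),I)\le2^k-1$ for all $I\in\DD$. By \eqref{eq:one-step}, $\dima(Z(f))\le\frac1k\log_2(2^k-1)<1$.
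\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:slices} and \ref{thm:main1}]
  By \eqref{eq:box}, $s=\dima(G)-1$ is positive. By Lemma \ref{lem:columns}, every slice has Assouad dimension, and hence Hausdorff dimension, at most $s$. The conclusion of Proposition \ref{prop:upper} is false for this $s$, so there is $f\in\FF_K$ with $\HH^s(Z(f))>0$. The corresponding slice has Hausdorff dimension exactly $s$, and Lemma \ref{lem:gap} shows that $s<1$.
\end{proof}

\section{Pointwise dimensions of the projections}\label{sec:main2}

Theorem \ref{thm:main2} is a consequence of the following formula, which we prove by iterating the covers of Lemma \ref{lem:cover} once more.

\begin{theorem}\label{thm:pointwise}
  As $z$ ranges over $G$ and $t$ over $\R$,
  \begin{equation*}
    \min_{z,t}\ldimloc((\proj_t)_*\nu,\proj_t(z))=\min_{z,t}\udimloc((\proj_t)_*\nu,\proj_t(z))=\frac{2-\dima(G)}{\alpha}.
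  \end{equation*}
\end{theorem}

\begin{proof}
  Given $z\in G$ and $t\in\R$, let $f(x)=T(x)+tx-\proj_t(z)$. Then
  \begin{equation}\label{eq:ball}
    (\proj_t)_*\nu(B(\proj_t(z),r))=\LL^1(\{|f|\le r\})
  \end{equation}
  for all $r>0$. Every $f\in\FF$ that has a zero arises in this way from some $z$ and $t$.

  We first bound the lower pointwise dimension from below for arbitrary $z$ and $t$. By Theorem \ref{thm:main1}, we may choose $\dima(G)-1<s<1$, and then all slices are $\HH^s$-null. Take $\eps$ from Lemma \ref{lem:cover} with $\Theta=|t|+K$, fix $n\ge1$, and let $E=\{|f|\le\eps\lambda^n\}$. If $I\in\DD_k$ with $k<n$, then $f_I\in\FF_\Theta$ and $E\cap I\subset\psi_I(\{|f_I|\le\eps\})$. Hence $E\cap I$ is covered by the intervals $\psi_I(J)$, where $J\in\CC(f_I)$. These have length at most $|I|/2$ and satisfy $\sum_J|\psi_I(J)|^s\le|I|^s$. Starting from $[0,1]$ and repeatedly making this replacement for every interval longer than $2^{-n}$, we reach a cover of $E$ by intervals $I_i$ with $|I_i|\le2^{-n}$ and $\sum_i|I_i|^s\le1$. Therefore
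  \begin{equation*}
    \LL^1(\{|f|\le\eps\lambda^n\})\le\sum_i|I_i|\le2^{-n(1-s)}=\lambda^{n(1-s)/\alpha}.
  \end{equation*}
  By \eqref{eq:ball}, the lower pointwise dimension is at least $(1-s)/\alpha$. Letting $s\downarrow\dima(G)-1$, we see that it is at least $(2-\dima(G))/\alpha$.

  It remains to find $z$ and $t$ for which the upper pointwise dimension is at most this value. Now let $s=\dima(G)-1$, and use Theorem \ref{thm:slices} to pick $f\in\FF_K$ with $\HH^s(Z(f))>0$. By the definition of $\HH^s$, there is $c>0$ such that $Z(f)$ meets at least $c2^{ns}$ intervals $I\in\DD_n$ for all large $n$. For each such $I$, the function $f_I\in\FF_{2K}$ has a zero, and so $|f_I|\le C$, where $C=\max T+2K$. In other words, $|f|\le C\lambda^n$ on $I$. Therefore
  \begin{equation*}
    \LL^1(\{|f|\le C\lambda^n\})\ge c2^{-n(1-s)}=c\lambda^{n(1-s)/\alpha}
  \end{equation*}
  for all large $n$. By \eqref{eq:ball}, a pair $z,t$ corresponding to $f$ has the required property.
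\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
  By Theorem \ref{thm:pointwise}, each of the conditions (2) and (3) is equivalent to $\dima(G)\le2-\alpha$. By \eqref{eq:box}, this is the same as $\dima(G)=2-\alpha$, which by Theorem \ref{thm:main1} is condition (1).
\end{proof}

\end{document}
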